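# A short proof of the characterization of ELECTRE TRI-nB by linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** ELECTRE TRI-nB sorts alternatives by comparing them with several limiting profiles. Bouyssou, Marchant and Pirlot showed that its conjoint measurement version, Model (E), represents exactly the linear twofold partitions of a finite product set. They also showed that unanimity, with the minimal acceptable alternatives as profiles, always suffices. We prove their theorem directly from the definitions. The proof rewrites the assignment rule as an inclusion between two sets of profiles. Necessity then reduces to one chain of inclusions. In the converse, the inclusion to be checked is the definition of a minimal element.

## 1 Introduction

The ELECTRE TRI methods place an alternative in one of several ordered categories according to how it compares with reference profiles (see Roy and Bouyssou, 1993). In ELECTRE TRI-nB, due to Fernández et al. (2017), the boundary between two categories may consist of several profiles.

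Bouyssou, Marchant and Pirlot (2023), henceforth BMP, studied the pseudo-conjunctive version of this method through an abstract model, Model (E). Their main result characterizes this model by linearity, a condition that goes back to Goldstein (1991) and was developed by Słowiński et al. (2002) and Bouyssou and Marchant (2007). The result is Theorem 15 in the arXiv version dated 30 June 2021, whose numbering we follow. Later work treats models with few profiles (Bouyssou et al., 2022) and the pseudo-disjunctive rule (Bouyssou et al., 2025). The latter paper recalls the theorem and reuses a lemma from its proof. We know of no proof other than the original one.

That proof establishes four monotonicity properties of the outranking relation and of its asymmetric part. It then passes to a quotient of the set of alternatives, in order to apply a proposition on partially ordered sets. Our aim is to show that less is needed. The key observation is that an alternative is acceptable exactly when *it outranks at least one profile, and it outranks every profile that outranks it*. With the rule in this form, no monotonicity property of strict preference has to be proved. Antisymmetry is never used either, so no quotient is taken.

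Section 2 fixes the notation and Section 3 contains the proof. Section 4 applies the same argument to related models. Section 5 compares the two proofs. The vocabulary of binary relations is recalled in an appendix.

## 2 Notation and framework

### 2.1 The setting

Let $N=\{1,\dots,n\}$ and let $X=\prod_{i\in N}X_i$ be a finite set of alternatives. Write $X_{-i}=\prod_{j\ne i}X_j$. A twofold partition $\langle\mathcal A,\mathcal U\rangle$ splits $X$ into two nonempty sets, the acceptable and the unacceptable alternatives.

The *section* of $\mathcal A$ at a level $x_i\in X_i$ is
$$\mathcal A_i(x_i)=\{a_{-i}\in X_{-i}:(x_i,a_{-i})\in\mathcal A\}.$$
Put $x_i\succsim_i y_i$ if $\mathcal A_i(x_i)\supseteq\mathcal A_i(y_i)$, that is, if replacing $y_i$ by $x_i$ always preserves acceptability. Put $x\succsim y$ if $x_i\succsim_i y_i$ for all $i\in N$. These relations are reflexive and transitive. The set of minimal elements of $\mathcal A$ is
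$$\mathcal A_*=\{p\in\mathcal A:\ \text{for all }x\in\mathcal A,\ \ p\succsim x\Rightarrow x\succsim p\}.\tag{1}$$

### 2.2 Linearity

The partition is *linear* if, for all $i\in N$, $x_i,y_i\in X_i$ and $a_{-i},b_{-i}\in X_{-i}$,
$$\big[(x_i,a_{-i})\in\mathcal A\text{ and }(y_i,b_{-i})\in\mathcal A\big]\Rightarrow\big[(y_i,a_{-i})\in\mathcal A\text{ or }(x_i,b_{-i})\in\mathcal A\big].$$
A violation consists of some $a_{-i}\in\mathcal A_i(x_i)\setminus\mathcal A_i(y_i)$ and some $b_{-i}\in\mathcal A_i(y_i)\setminus\mathcal A_i(x_i)$. These exist exactly when neither section contains the other. Hence
$$\text{the partition is linear}\iff\text{every }\succsim_i\text{ is complete}.\tag{2}$$
This observation is well known (Bouyssou and Marchant, 2007, Lemma 5). It is the classical description of Ferrers relations by nested sections (Riguet, 1951).

## 3 Main result

### 3.1 Definitions

We restate Definition 9 of BMP, with its homogeneity condition written out.

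**Definition 1.** A *representation of $\langle\mathcal A,\mathcal U\rangle$ in Model (E)* is a tuple $\langle(S_i,V_i)_{i\in N},\mathcal F,\mathcal P\rangle$ with the following properties.

**(a)** Each $S_i$ is a semiorder on $X_i$, contained in a second semiorder $U_i$. The veto relation $V_i$ is the asymmetric part of $U_i$. It is a strict semiorder contained in the asymmetric part of $S_i$.

**(b)** Each pair $(S_i,U_i)$ is homogeneous. This means that $W_i$ is a weak order, where $x_i\mathrel{W_i}y_i$ holds if, for both $T\in\{S_i,U_i\}$ and all $c\in X_i$,
$$y_i\mathrel Tc\Rightarrow x_i\mathrel Tc\qquad\text{and}\qquad c\mathrel Tx_i\Rightarrow c\mathrel Ty_i.\tag{3}$$

**(c)** The family $\mathcal F\subseteq2^N$ is closed under taking supersets. We write $x\mathrel Sy$ ("$x$ outranks $y$") if $\{i:x_i\mathrel{S_i}y_i\}\in\mathcal F$ and $y_i\mathrel{V_i}x_i$ holds for no $i$. The asymmetric part of $S$ is denoted by $P$.

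**(d)** The set of profiles $\mathcal P\subseteq X$ contains no $p,q$ with $p\mathrel Pq$.

**(e)** For all $x\in X$, we have $x\in\mathcal A$ iff $x\mathrel Sp$ for some $p\in\mathcal P$ and $q\mathrel Px$ for no $q\in\mathcal P$.

### 3.2 A characterization of Model (E)

**Theorem 2 (BMP).** *A twofold partition $\langle\mathcal A,\mathcal U\rangle$ of a finite set $X=\prod_{i\in N}X_i$ is representable in Model (E) if and only if it is linear. In that case, $\langle(\succsim_i,\varnothing)_{i\in N},\{N\},\mathcal A_*\rangle$ is a representation.*

**Proof.** We first remove the negations from (c) and (e). Since $U_i$ is complete, (c) reads
$$x\mathrel Sy\iff\{i:x_i\mathrel{S_i}y_i\}\in\mathcal F\ \text{ and }\ x_i\mathrel{U_i}y_i\text{ for all }i.\tag{4}$$
Let $L(x)=\{p\in\mathcal P:x\mathrel Sp\}$ and $H(x)=\{p\in\mathcal P:p\mathrel Sx\}$. The negation of $q\mathrel Px$ is the implication $q\mathrel Sx\Rightarrow x\mathrel Sq$, so (e) reads
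$$x\in\mathcal A\iff H(x)\subseteq L(x)\neq\varnothing.\tag{5}$$

*Necessity.* Take two levels $x_i,y_i\in X_i$, named so that $x_i\mathrel{W_i}y_i$. Let $y=(y_i,a_{-i})\in\mathcal A$ and $x=(x_i,a_{-i})$. By (3), every comparison in (4) that holds for a pair $(y,p)$ holds for $(x,p)$, and every one that holds for $(p,x)$ holds for $(p,y)$. As $\mathcal F$ is closed under supersets, this gives the two outer inclusions in
$$H(x)\subseteq H(y)\subseteq L(y)\subseteq L(x).\tag{6}$$
The middle inclusion and $L(y)\ne\varnothing$ come from $y\in\mathcal A$. By (5), $x\in\mathcal A$. Thus $x_i\succsim_iy_i$, and the partition is linear by (2).

*Sufficiency.* By (2), each $\succsim_i$ is a weak order, hence a semiorder. Take $S_i={\succsim_i}$, $U_i=X_i\times X_i$, $\mathcal F=\{N\}$ and $\mathcal P=\mathcal A_*$. Then (a)–(c) hold, with $V_i=\varnothing$, $W_i={\succsim_i}$ and $S={\succsim}$.

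By (1), $H(x)\subseteq L(x)$ for every $x\in\mathcal A$. For $x\in\mathcal A_*$, this is (d). To obtain (5), it remains to show that $x\in\mathcal A$ iff $L(x)\neq\varnothing$.

If $p\in L(x)$, replace the coordinates of $p\in\mathcal A$ by those of $x$, one at a time. Each step preserves acceptability because $x_i\succsim_ip_i$. Hence $x\in\mathcal A$.

If $x\in\mathcal A$, choose $p$ minimizing $\sum_i|\mathcal A_i(p_i)|$ in the set $\{p\in\mathcal A:x\succsim p\}$, which contains $x$. Any $z\in\mathcal A$ with $p\succsim z$ also lies in this set, so none of the inclusions $\mathcal A_i(z_i)\subseteq\mathcal A_i(p_i)$ is strict, and $z\succsim p$. Hence $p\in\mathcal A_*$ and $p\in L(x)$. $\square$

**Remark 3.** BMP assume that every attribute is influential, and they identify levels having the same section. Theorem 2 holds with or without these conventions.

### 3.3 Example

The following example shows that the inclusion in (5) is a real constraint, and that equivalent levels cause no difficulty.

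**Example 4.** Let $X=\{0,1,2\}^2$, with $S_1=S_2={\ge}$ and no veto. Let $\mathcal F$ consist of the nonempty subsets of $N$. The profiles $p=(1,2)$ and $q=(2,0)$ outrank each other, so (d) holds.

For $y=(0,1)$, we have $L(y)=\{q\}$ and $H(y)=\{p,q\}$. Thus $y$ is unacceptable although it outranks a profile. Altogether $\mathcal U=\{(0,0),(0,1)\}$. Levels $1$ and $2$ have the same section on the first attribute, as do levels $0$ and $1$ on the second. The unanimous representation of Theorem 2 uses
$$\mathcal A_*=\{(0,2),(1,0),(1,1),(2,0),(2,1)\}.$$
The last four of these profiles outrank one another, which (d) permits.

## 4 Remarks and extensions

The conclusions of this section are known. We include them because the proof of necessity yields them with almost no change.

### 4.1 Other outranking relations

The chain (6) uses a single property of the outranking relation: raising one level, with respect to a complete relation $W_i$, can only enlarge $L$ and shrink $H$. Rule (e) therefore gives a linear partition for every outranking relation that respects dominance on ordered scales. This includes the ELECTRE III relation used in the original method (compare BMP, Proposition 1 and Corollary 8). The chain also holds when each profile has its own family of winning coalitions, since its outer inclusions are checked one profile at a time.

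### 4.2 The pseudo-disjunctive rule

In the pseudo-disjunctive model, $x\in\mathcal U$ iff $p\mathrel Px$ for some profile $p$ and $x\mathrel Pq$ for no profile $q$. The first clause says $H(x)\not\subseteq L(x)$ and the second says $L(x)\subseteq H(x)$. Hence
$$x\in\mathcal U\iff L(x)\subsetneq H(x).$$
Let $x=(x_i,a_{-i})$ and $y=(y_i,a_{-i})$, with $x_i\mathrel{W_i}y_i$. If $x\in\mathcal U$, then
$$L(y)\subseteq L(x)\subsetneq H(x)\subseteq H(y),$$
so $y\in\mathcal U$. Thus $x_i\succsim_iy_i$, and the partition is linear, as shown by Bouyssou et al. (2025).

## 5 Discussion

The theorem and the unanimous representation are due to BMP, as is the plan of deriving linearity from monotonicity along $W_i$. Describing a monotone set by its minimal elements is classical. It is familiar from monotone Boolean functions (Crama and Hammer, 2011) and underlies the "at least" decision rules of Słowiński et al. (2002). BMP also note, in their Remark 16, that the second clause of (e) is redundant when $S$ is a partial order.

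What we add is the form (5) of the rule and its use in both directions. The table shows what becomes of each ingredient of the original proof.

| In BMP | Here |
|---|---|
| Monotonicity of $P$ in each argument (Lemma 12) | Not needed |
| Monotonicity of $S$, with a separate argument by contradiction for vetoes (Lemma 12) | Read off from (3) and (4) |
| Transfer of the two clauses of the rule (Lemma 13) | The chain (6) |
| Substitution of equivalent levels (Lemma 4) and passage to the quotient | Not needed |
| Linearity as completeness (Lemma 5, quoted from earlier work) | Proved as (2) |
| Minimal elements of posets (Proposition 14 and Appendix B) | One minimization |
| Separate checks of (d) and of the second clause of (e) | Both are instances of (1) |

The two remaining steps of the sufficiency proof show that $\mathcal A$ is the set of alternatives dominating some element of $\mathcal A_*$. This fact is contained in the statement of the theorem, so every proof has to establish it.

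## Appendix: Binary relations

A relation $T$ is *complete* if $a\mathrel Tb$ or $b\mathrel Ta$ for all $a,b$. It is a *weak order* if it is complete and transitive. Its *asymmetric part* consists of the pairs $(a,b)$ with $a\mathrel Tb$ and not $b\mathrel Ta$. A *semiorder* is a reflexive relation, and a *strict semiorder* an irreflexive one, such that for all $a,b,c,d$:

- if $a\mathrel Tb$ and $c\mathrel Td$, then $a\mathrel Td$ or $c\mathrel Tb$ (Ferrers property);
- if $a\mathrel Tb$ and $b\mathrel Tc$, then $a\mathrel Td$ or $d\mathrel Tc$ (semitransitivity).

Both the original proof and ours use three routine facts.

1. *A semiorder is complete.* Apply the Ferrers property to $a\mathrel Ta$ and $b\mathrel Tb$.
2. *A weak order is a semiorder.* In either condition, if $a\mathrel Td$ fails, then $d\mathrel Ta$, and transitivity gives the other conclusion.
3. *If $S_i$ is a weak order and $U_i=X_i\times X_i$, then $W_i=S_i$.* Condition (3) always holds for $T=U_i$. For $T=S_i$, it follows from $x_i\mathrel{S_i}y_i$ by transitivity, and it implies $x_i\mathrel{S_i}y_i$ on taking $c=y_i$.
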